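# Exact Results on Relaxation of the Field-Cooled Magnetization Away from Equilibrium in an Ising Spin-Glass Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takayama and Hukushima found numerically that, when field cooling of an Ising spin glass is halted, the magnetization can decrease although it lies below its equilibrium value. We prove that this occurs in their model, the Gaussian Edwards–Anderson model with heat-bath dynamics, in every dimension $d\ge3$. In strong fields it occurs at any halting temperature and uniformly in the system size, and we obtain its time scale and magnitude. For each finite size it also occurs in all sufficiently weak fields, under a suitable low-temperature cooling schedule. In both cases the decrease comes from pairs of spins, and no spin-glass order is needed.

**KEYWORDS:** Ising spin glass, field-cooled magnetization, heat-bath dynamics, rare regions

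The field-cooled magnetization (FCM) of a spin glass (SG) is often used in place of the equilibrium magnetization (EQM), but it is known to depend on time. When cooling is stopped below the FCM peak, the halted FCM (HFCM) drifts downward and sometimes turns up again later [1–3]. Further evidence that the field-cooled state is out of equilibrium has appeared since [4]. Noninteracting nanoparticles instead show an increasing FCM [5], and Jönsson and Takayama (JT) attributed the decrease to the growth of SG order among blocked clusters [3].

Experiments do not locate the EQM [2]. Takayama and Hukushima (TH) computed it for the three-dimensional Edwards–Anderson (EA) model with $L=24$ and $h=0.1$ [6]. They found that the HFCM decreases even when it is below the EQM. After rapid cooling, it falls through the EQM from above.

To our knowledge, this behavior has not been derived from the model. Rigorous work on disordered dynamics has mainly concerned the speed of relaxation. Examples are the Griffiths tails [7,8] predicted from rare regions [9], and fast mixing in strong fields [10,11]. Such bounds do not fix the sign of the deviation from equilibrium. In this Letter we determine that sign, and so prove the TH effect at both ends of the field axis.

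We consider the EA model on the periodic lattice with $N=L^d$ sites, where $d\ge3$, $L\ge4$ and $z=2d$:
$$H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-h\sum_x\sigma_x .$$
The $J_{xy}$ are independent standard Gaussian variables, and $\psi_x=h+\sum_yJ_{xy}\sigma_y$ is the local field. Each spin is updated at the rings of a Poisson clock of rate one. An update draws a uniform $U\in[0,1]$ and sets $\sigma_x=+1$ exactly when $U\le(1+e^{-2\psi_x/T})^{-1}$. Two copies of the system are *coupled* if they share the clocks and the $U$'s.

Time $t$ is counted from the moment the final temperature $T=1/\beta$ is reached. We write $M(t)$ for the mean of $\sigma_0$ over samples and thermal histories, and $M_{\rm eq}$ for the sample-averaged EQM at $(T,h)$. The letters $C,c$ denote positive constants.

We first note the nature of equilibrium in a strong field. Declare each site open with probability equal to the largest change that its neighbors can make in its update probability. The sample average of this probability vanishes as $h\to\infty$, and nonadjacent sites are independent. Open sites therefore do not percolate, which implies that the infinite-volume Gibbs state is unique [12]. Our first result thus concerns a paramagnet.

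For $T_0=1/\beta_0>T$, define
$$t_v=e^{2vh/T},\qquad I(v)=\frac{(1+v)^2}{z+1},\qquad v_*=\frac{4T}{(z+1)T_0+2(z-1)T}.$$
Note that $v_*<v_{\max}:=4/(3z-1)<1/4$.

**Theorem 1 (strong field).** *Fix any $T_0>T>0$. Start in equilibrium at $T_0$, follow any prescribed temperature path in $[T,T_0]$ for a time $\tau\le e^{\sqrt h}$, and halt at $T$. For fixed $v\in(0,v_{\max})$ with $v\ne v_*$, as $h\to\infty$,*
$$M(t_v)-M_{\rm eq}={\rm sgn}(v_*-v)\,\exp\!\big[-I(v)h^2+O(h\ln h)\big],\tag{1}$$
*uniformly in $L$ and in the path.*

For $v_1<v_*<v_2<v_3$, this gives
$$M(t_{v_2})<M(t_{v_3})<M_{\rm eq}<M(t_{v_1}).$$
The HFCM falls through the EQM, continues to decrease below it, and then turns upward. In three dimensions the crossing occurs at
$$\ln t_\times\simeq \frac{8h}{7T_0+10T}.\tag{2}$$
Because (1) is uniform in $L$, these conclusions survive the thermodynamic limit.

TH lowered the temperature in steps $\Delta T$, stayed for a time $n$ at each step, and read the FCM at the end of the stay. That protocol is covered as well.

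**Corollary.** *Fix $T,\Delta T>0$. For all large $h$ and every $L\ge4$, there is a staying time $n$ with the following property. After stepwise cooling to $T$ from any initial state, the FCM is below the EQM, and the HFCM subsequently falls to a still lower value.*

In a weak field, the HFCM can decrease while it is below the EQM by an amount that does not vanish with $h$.

**Theorem 2 (weak field).** *Fix $L\ge4$ and $\lambda>0$, and put $r=120N+11$ and $t_1=20\ln(1/h)$. Start in equilibrium at $T_0=h/\lambda$, stay at $T_1=h^2$ for a time $t_w$, and halt at $T=h^2/2$. For every sufficiently small $h>0$, there is $t_w\in[h^{-r},2h^{-r}]$ such that*
$$M(t_1)-M(2t_1)\ge \frac{c\,h^4}{\ln(1/h)}.\tag{3}$$
*Moreover, uniformly for $0\le t\le2t_1$, as $h\to0$,*
$$M_{\rm eq}-M(t)\to N^{-1}\,\mathbb E\big[|m|(1-\tanh\lambda|m|)\big]>0,\tag{4}$$
*where $m$ is a sum of $N$ independent random signs.*

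Both theorems rest on the dynamics of two adjacent spins $x,y$ with coupling $J$. Suppose that all other spins are fixed and produce fields $a_x,a_y$. As in Glauber's chain [13], the equations for the mean spins close. Their deviations $u_x,u_y$ from equilibrium obey
$$\dot u_x=-u_x+b_xu_y,\qquad b_x=\tfrac12[\tanh\beta(a_x+J)-\tanh\beta(a_x-J)],$$
and the same equation with $x,y$ exchanged. With $b=\sqrt{b_xb_y}$ and $g=1-b$, the solution is
$$u_x(t)=e^{-t}\big[u_x(0)\cosh bt+(b_x/b)\,u_y(0)\sinh bt\big].\tag{5}$$
If $|b_x|,|b_y|\ge1/2$, then $u_x+u_y=Ae^{-gt}+O(e^{-t})$, where
$$A=\tfrac12\big[(1+b_y/b)u_x(0)+(1+b_x/b)u_y(0)\big].\tag{6}$$
For negative $b_x,b_y$ this becomes
$$A=\tfrac12(\kappa-1)\big[u_x(0)/\kappa-u_y(0)\big],\qquad \kappa=\sqrt{b_x/b_y}.\tag{7}$$
The disagreement probabilities of two coupled copies obey the same equations with $|b_x|,|b_y|$. Such copies therefore differ at time $t$ with probability at most $Ce^{-gt}$.

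The rate $g$ does not depend on the sign of $J$, but the amplitude does. A ferromagnetic pair blocked in $(--)$ gains magnetization when it relaxes. An antiferromagnetic pair moves from the shallower of $(+-)$ and $(-+)$ to the deeper one. From there it visits $(++)$ less often, so it loses magnetization. We now show that the competition between these two kinds of pair controls the full model.

**Proof of Theorem 1.** Write $t=t_v$ and $I=I(v)$. We choose a small $\delta>0$, then a much smaller $\eta>0$, and then let $h$ be large. A quantity is *negligible* if it is $O(e^{-(I+c)h^2})$. No constant below depends on $L$ or on the cooling path.

*Step 1: localization.* Let $\Lambda$ be the set of sites within graph distance $h^2$ of the origin, so that $|\Lambda|\le h^C$. Put $S_x=\sum_y|J_{xy}|$ and
$$F=\{x\in\Lambda:S_x>(1-\eta)h\}.$$
An update in $\Lambda\setminus F$ gives $+1$ whatever the neighbors are, unless $U>1-\epsilon_\eta$, where $\epsilon_\eta=e^{-2\beta\eta h}$.

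For $k$ given sites joined by $j$ bonds, $\sum S_x$ is a maximum of at most $2^{zk}$ centered Gaussian variables of variance $zk+2j$. Hence
$$\mathbb P\Big(\sum S_x\ge sh\Big)\le2^{zk}\exp\Big[-\frac{s^2h^2}{2(zk+2j)}\Big].\tag{8}$$
The lattice has no triangles, so $j\le4$ when $k=4$. Since $2/(z+2)>I$ for $v\le1/4$, the event $|F|\ge4$ is negligible. Assume from now on that $|F|\le3$.

Freeze the spins outside $\Lambda$ at $+1$ from time $0$ on. If this changes $\sigma_0(t)$, we can trace the disagreement backward. At the last update of a disagreeing site, some neighbor also disagreed. This gives a chain of distinct updates leading out of $\Lambda$.

At most three spheres around the origin meet $F$. The chain therefore contains $\lceil h^2/5\rceil$ consecutive updates outside $F$, all with $U>1-\epsilon_\eta$. Given the clocks, such a segment is specified by its first update and a choice of neighbor at each step. The probability that one exists is at most
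$$|\Lambda|\,t\,(z\epsilon_\eta)^{h^2/5}\le e^{-ch^3}.$$

Up to a negligible error, $M(t)-M_{\rm eq}$ is therefore the mean of $\sigma_0(t)-\tilde\sigma_0(t)$ for two coupled copies in $\Lambda$. The first starts from the cooled state and the second from the Gibbs state at $T$.

*Step 2: fast samples.* For $x\in F$, define
$$p_x=\sum_{y\in F}|J_{xy}|-\sum_{y\notin F}J_{xy}-h .$$
Then $\psi_x\ge-p_x$ whenever the neighbors of $x$ outside $F$ are up. Split $F$ into sets $F_1,F_2$ without internal bonds, taking $F_1$ empty if $F$ itself has no internal bond. Call the sample *fast* if $\sum_{x\in F_i}\max(p_x,0)\le(v-\eta)h$ for one of the two sets, say $F_1$.

Let $\nu$ count the disagreements between the copies outside $F$. Then
$$\frac{d}{ds}\mathbb E\nu\le-\mathbb E\nu+z\epsilon_\eta(\mathbb E\nu+3).$$
After unit time, the conditional mean of this count is thus at most $\nu/2+1$.

If $\nu\le4$ and the sample is fast, the copies merge within unit time with probability at least $\theta=ce^{-2\beta(v-\eta)h}$. It suffices that the following updates occur in order, with no other updates of these sites or their neighbors:

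1. The sites of $\Lambda\setminus F$ that disagree or adjoin $F$ are set to $+1$.
2. The sites of $F_1$ are set to $+1$.
3. The sites of $F_2$ are updated.

We combine these two facts as in Harris's theorem [14]. Put $V=1+\theta\nu/2$ if the copies differ, and $V=0$ otherwise. After unit time, the conditional mean of $V$ is at most
$$1-\theta/2+\theta\nu/4\quad(\nu\le4),\qquad V-\theta\nu/8\quad(\nu>4).$$
Both expressions are at most $(1-\theta/8)V$. Since $\theta t=ce^{2\beta\eta h}$, fast samples contribute negligibly.

*Step 3: slow samples.* In a sample that is not fast, $F$ contains a bond. For $x\in F$ we have $S_x-(1-\eta)h\ge\max(p_x,0)$. So if $|F|=3$, then $\sum_FS_x\ge(3+2v-5\eta)h$. By (8) this is negligible, because
$$\frac{(3+2v)^2}{2(3z+4)}>I\qquad\text{for }v\le1/4 .$$

There remains the case in which $F$ is a single bond $e=\{x,y\}$. With $\pm$ the sign of $J_{xy}$, we then have
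$$R:=\pm2J_{xy}-\sum_{w\ne y}J_{xw}-\sum_{w\ne x}J_{yw}=p_x+p_y+2h>2(1+v-\eta)h .$$
For a fixed sign, $R$ is Gaussian with variance $2(z+1)$. Slow samples thus have total probability at most $h^Ce^{-I(v-\eta)h^2}$.

The most probable couplings with $R=R^*:=2(1+v)h$ are
$$J^*_{xy}=\pm\frac{2(1+v)h}{z+1},\qquad J^*_{xw}=J^*_{yw}=-\frac{(1+v)h}{z+1},$$
with $J^*=0$ on bonds not touching $e$. They satisfy $|J^*|^2/2=Ih^2$. Let $G_{e,\pm}$ be the event that every coupling touching $\Lambda$ is within $\delta h$ of $J^*$. These events are disjoint.

Write $J=(R/R^*)J^*+J^\perp$, where $J^\perp$ is independent of $R$ and its components have variance at most one. In a slow sample outside $G_{e,\pm}$, either $R>R^*+\delta h$, or a component of $J^\perp$ touching $\Lambda$ exceeds $\delta h/2$ in modulus. The Gaussian exponents of these two events are $I(v+\delta/2)$ and at least $I(v-\eta)+\delta^2/8$. Both exceed $I$, so only the events $G_{e,\pm}$ matter.

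*Step 4: isolation of the pair.* On $G_{e,\pm}$, with all other spins up, the pair has
$$a_x=(\alpha+O(\delta))h,\qquad p_x=|J_{xy}|-a_x=(v+O(\delta))h,$$
and likewise for $y$, where
$$\alpha=\frac{2-(z-1)v}{z+1}\in(0,2/7).$$
Consequently
$$1-|b_x|=e^{-2\beta p_x}[1+O(e^{-c_1h})],\qquad g=\tfrac12\big(e^{-2\beta p_x}+e^{-2\beta p_y}\big)[1+O(e^{-c_1h})].\tag{9}$$
Here and below, $c_1>0$ does not depend on $\delta$.

Every other site of $\Lambda$ has $S_w\le h/5$. Put $\epsilon=e^{-8\beta h/5}$ and $\epsilon_0=e^{-8\beta_0h/5}$. Each such spin is down at time $0$ with probability at most $\epsilon_0$. Afterward, every update sets it up, except for *exceptional* updates with $U>1-\epsilon$. The number $K$ of these before time $t$ is Poisson with mean at most $|\Lambda|\epsilon t\ll1$.

With negligible probability, some site waits longer than $h^3$ for an ordinary update. Otherwise all spins off $e$ are up in both copies, except during $K+1$ intervals of length $h^3$. The copies can still differ at time $t$ only if the isolated pair fails to merge on each of the remaining intervals. Condition on the initial states and on the randomness off $e$. Since $gh^3\le1$, this failure has probability at most $C^{K+1}e^{-gt}$.

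The true dynamics equals that of the isolated pair unless $K\ge1$ or some spin off $e$ is initially down. Averaging $C^{K+1}e^{-gt}$ over that event bounds the error made by isolating the pair.

The neighbors of a pair containing the origin also stay up throughout the cooling, except with probability $C(1+\tau)\epsilon_0$. Given that the neighbors are up, the Gibbs law of the pair is the isolated one. We may thus isolate the pair during the whole protocol, with total error at most
$$h^C[\epsilon t+(1+\tau)\epsilon_0]\,e^{-gt}.$$
After this replacement, pairs not containing the origin contribute zero.

The weight $Z=\mathbb E[e^{-gt};G_{e,\pm}]$ is the same for all $e$ and both signs. Let $A_\pm$ be the amplitude (6) for the two signs of $J_{xy}$. Summing over the $z$ bonds at the origin, and using the symmetry between $x$ and $y$, gives
$$M(t)-M_{\rm eq}=\frac z2\sum_\pm\mathbb E\big[A_\pm e^{-gt};G_{e,\pm}\big]+O\big(h^C[\epsilon t+(1+\tau)\epsilon_0]Z\big)\tag{10}$$
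up to a negligible term.

If the couplings touching $e$ are within $1$ of $J^*$, then $gt=O(1)$. Conversely, $gt\le h^3$ forces $R\ge R^*-C\ln h$. Hence
$$e^{-Ih^2-Ch}\le Z\le e^{-Ih^2+Ch\ln h}.\tag{11}$$

*Step 5: the two amplitudes.* Let $\xi_x$ be the change of the mean spin during cooling. It obeys $\dot\xi_x=-\xi_x+b_x(s)\xi_y+f_x(s)$, where $|b_x(s)|\le1$ and
$$f_x(s)=\big\langle\tanh[\psi_x/T(s)]-\tanh\beta_0\psi_x\big\rangle_{T_0}.$$
It follows that
$$|\xi_x|,|\xi_y|\le2\tau\max_{w\in e}\big\langle e^{-2\beta_0|\psi_w|}\big\rangle_{T_0}.\tag{12}$$

For $J_{xy}>0$, the pair is almost always in $(++)$. At $T_0$ the state $(--)$ has relative weight $e^{-2\beta_0(a_x+a_y)}$. The other excited weights at $T_0$, and all excited weights at $T$, are exponentially smaller than this. So is the bound (12), which is at most $\tau e^{-(4\beta_0\alpha+2\beta_0v-O(\delta))h}$. Equation (6) gives
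$$A_+=-(4+o(1))\,e^{-2\beta_0(a_x+a_y)}=-e^{-(4\beta_0\alpha+O(\delta))h}.\tag{13}$$

For $J_{xy}<0$, the states $(-+)$ and $(+-)$ lie $2p_x$ and $2p_y$ below $(++)$, while $(--)$ lies above it. The bound (12) is $O(e^{-c_1h})$. With $\omega=p_x-p_y$, we have up to errors of that order
$$u_x(0)=-u_y(0)=\tanh\beta\omega-\tanh\beta_0\omega .$$
By (9), $\kappa-1=g[\tanh\beta\omega+O(e^{-c_1h})]$. Equation (7) gives
$$A_-=g\big[\tanh\beta\omega\,(\tanh\beta\omega-\tanh\beta_0\omega)+O(e^{-c_1h})\big].\tag{14}$$

The product in (14) lies in $[0,1]$. Since $|\omega|=O(\delta h)$, it is at least $e^{-O(\delta)h}$ when $|\omega|\ge h^{-5}$.

The strip $|\omega|<h^{-5}$ carries only $o(Z)$ of the weight. Indeed, by (11) we may assume $gt\le h^3$. Vary a single coupling $J_{xw}$, which moves $\omega$ at unit rate. Because $|\partial\ln g/\partial J_{xw}|\le C$, the Gaussian density times $e^{-gt}$ changes by a bounded factor over a distance $h^{-4}$. This part of the strip therefore has weight $O(Z/h)$.

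The main term of (10) is thus
$$Z\Big[e^{-(2\beta v+O(\delta))h}-e^{-(4\beta_0\alpha+O(\delta))h}\Big].\tag{15}$$
Since $v<1/4$, the error $\epsilon t$ is exponentially smaller than the first term in brackets. Since $\alpha<2/7$, the error $(1+\tau)\epsilon_0$ is exponentially smaller than the second. Finally, $2\beta v<4\beta_0\alpha$ is equivalent to $v<v_*$. For small $\delta$, (11) and (15) prove (1). ∎

**Proof of the Corollary.** Put $T_0=T+\Delta T$, and let $M(t)$ refer to Theorem 1 with $\tau=0$. Choose $v_1<v_*<v_2<v'<v_{\max}$ so close together that $v'/T_0<v_1/T$. Set $D=M_{\rm eq}-M(t_{v_2})>0$. By continuity, there is $n\in(t_{v_1},t_{v_2})$ with $M(n)=M_{\rm eq}-D/2$.

Since $n\ge e^{2v'h/T_0}$, Steps 1–3 apply to the stay at $T_0$, with $v'$ in place of $v$. Whatever the earlier history, the system then agrees on $\Lambda$ with a coupled equilibrium copy, except with probability $h^Ce^{-I(v'-\eta)h^2}=o(D)$. By Step 1, its magnetization after the last temperature step is $M(t)+o(D)$ for $t\le t_{v_2}$. The FCM is therefore $M_{\rm eq}-D/2+o(D)$, and the HFCM later reaches $M_{\rm eq}-D+o(D)$. ∎

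We now turn to the weak field. Here the contribution analogous to $A_+$ cancels by symmetry, and the one analogous to $A_-$ survives.

**Proof of Theorem 2.** Constants may now depend on $L$ and $\lambda$. We write $m(\sigma)=\sum_x\sigma_x$.

With probability tending to one, the two zero-field ground states $\pm\sigma$ lie at least $\sqrt h$ below all other states. Their initial weights are proportional to $e^{\pm\lambda m(\sigma)}$, and with probability tending to one no spin flips during the protocol. In equilibrium at $T\ll h$, the total magnetization tends instead to $|m(\sigma)|$. By gauge symmetry, $|m(\sigma)|$ is distributed as the modulus of a sum of independent signs. This proves (4). We prove (3) in three steps.

*Step 1: reduction to triples.* Put $\ell=h^2\ln^2(1/h)$. There are finitely many local fields, one for each site and each pattern of its neighbors. Call such a field, and the corresponding flip, *soft* if its modulus is at most $\ell$.

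The probability that three of these fields have modulus at most $2\ell$ is $O(\ell^3)=O(h^5)$. To see this, note that opposite patterns at one site cannot both qualify, since their fields add up to $2h$. Apart from that case, any three of the linear forms $\psi-h$ are linearly independent. If all three belong to one site, they are pairwise nonparallel vectors with entries $\pm1$, and three such vectors are independent. Otherwise one of them contains a coupling absent from the other two, which are nonparallel. We discard these samples.

Soft flips divide the configurations into connected classes. With at most two soft fields, each class is of one of two kinds:

- At most two noninteracting spins move. The magnetization then relaxes as $e^{-t}$.
- The class is a *triple* $\{\sigma,\sigma^x,\sigma^y\}$, where $x,y$ are adjacent and $\sigma^x$ is $\sigma$ with spin $x$ reversed.

Next we choose $t_w$. At $T_1$, an uphill flip that is not soft has rate at most $e^{-2\ln^2(1/h)}$, so such flips can be ignored for any time polynomial in $1/h$. A downhill flip that is not soft lowers the energy by more than the energy spread of any class. The states reached by these flips thus have strictly decreasing energies, and there are at most $2^N$ of them.

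Divide $[h^{-r},2h^{-r}]$ into windows of length $2t_1$. In some window, the sample-averaged probability of a flip that is not soft is $O(h^{r-1})$. Let $t_w$ be the start of that window.

Lowering the temperature from $T_1$ to $T$ at most doubles the probability of either outcome of an update. The number $K$ of updates in the window satisfies $\mathbb E\,4^K=e^{6Nt_1}=h^{-120N}$. By the Cauchy–Schwarz inequality, the probability of leaving a class during $[0,2t_1]$ at temperature $T$ is
$$O\big(h^{(r-1-120N)/2}\big)=O(h^5).$$
Since $e^{-t_1}=h^{20}$, only triples contribute to $M(t_1)-M(2t_1)$, up to $O(h^5)$.

*Step 2: the weight of a triple.* Fix $\sigma,x,y$, and now let $p_x=-\sigma_x\psi_x(\sigma)$ and $p_y=-\sigma_y\psi_y(\sigma)$. Both range over $[-\ell,\ell]$. Let $J^0$ be the orthogonal projection of $J$ onto the subspace where $\psi_x(\sigma)-h=\psi_y(\sigma)-h=0$. Then $J-J^0=O(h)$, and $J^0$ is independent of $(p_x,p_y)$. The density of $(p_x,p_y)$ on this square is $(1+O(h))/(2\pi\sqrt{z^2-1})$.

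Consider the zero-field energies as functions of $J^0$. A state that is identically degenerate with $\sigma$ must have the same bond products away from $x,y$. It therefore equals $\pm\sigma$ off these two sites. Reversing both $x$ and $y$ costs $-4J^0_{xy}\sigma_x\sigma_y$, so the level of $\sigma$ consists exactly of the triple and its global reversal.

With probability $1-O(\sqrt h)$, distinct levels are more than $\sqrt h$ apart. The system then starts and remains in the ground level, up to errors smaller than any power of $h$.

By gauge symmetry, the probability that $\sigma$ is a ground state of $J^0$ does not depend on $\sigma$. It is positive. For $\sigma\equiv+1$, take $J^0_{xy}$ near $-1$, the other couplings at $x,y$ near $1/(z-1)$, and all remaining couplings large and positive.

When $\sigma$ is a ground state, the three states have equal energies in the field up to $O(\ell)$. Reversing a state $\sigma'$ globally costs $2hm(\sigma')$. Each member of the triple therefore has initial probability $W(\sigma)+O(\ell/h)$, where
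$$W(\sigma)=\big[3+e^{-2\lambda m(\sigma)}+e^{-2\lambda m(\sigma^x)}+e^{-2\lambda m(\sigma^y)}\big]^{-1}.$$

Let $\rho_c,\rho_x,\rho_y$ be the occupations of $\sigma,\sigma^x,\sigma^y$ for the three-state process started from the uniform law. The total magnetization is $m(\sigma)-2\sigma_x\rho_x-2\sigma_y\rho_y$. By the symmetry $p_x\leftrightarrow p_y$, the occupations $\rho_x$ and $\rho_y$ have equal integrals over the square. Hence
$$M(t_1)-M(2t_1)=c\,\Phi\sum_{\langle xy\rangle}\sum_\sigma(\sigma_x+\sigma_y)W(\sigma)+O(\ell^2\sqrt h),\tag{16}$$
where
$$\Phi=\iint_{[-\ell,\ell]^2}[\rho_c(t_1)-\rho_c(2t_1)]\,dp_x\,dp_y .$$
If the spins off $x,y$ sum to $m'$ and $\sigma_x=\sigma_y=\pm1$, then
$$W=\big[3+e^{-2\lambda m'}(2+e^{\mp4\lambda})\big]^{-1}.$$
This is larger for the upper sign, so the double sum in (16) is a positive constant.

*Step 3: the sign of $\Phi$.* The occupations obey
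$$\dot\rho_x=-\rho_x+\frac{1-\rho_y}{1+e^{-2\beta p_x}} .$$
Their deviations from equilibrium thus follow (5), with $b_x=-(1+e^{-2\beta p_x})^{-1}$. If $\min(p_x,p_y)<0$, then $g\ge1-1/\sqrt2$, and the integrand of $\Phi$ is $O(h^5)$.

Suppose that $p_x,p_y\ge0$. If the rate $g$ at $T_1$ exceeds $h^6$, the triple equilibrates during $t_w$. Otherwise the rate at $T$ is smaller still, and the integrand is $O(h^5)$ for every initial law. In both cases we may start the triple in equilibrium at $T_1$.

Put $X=e^{2p_x/T_1}$ and $Y=e^{2p_y/T_1}$, and assume by symmetry that $X\ge Y\ge1$. With $Q=(1+X+Y)(1+X^2+Y^2)$, we have
$$u_x(0)=-\frac XQ(X+XY-1-Y^2),\qquad u_y(0)=\frac YQ(1+X^2-Y-XY).$$
Also $u_x(0)\le0$, and
$$1\le\kappa=\sqrt{\frac{1+Y^{-2}}{1+X^{-2}}}\le\frac XY .$$
Equation (7) then gives
$$-A\ge\frac{(\kappa-1)Y}{2Q}\,(X^2-Y^2+X-Y)\ge0 .$$
The integrand of $\Phi$ is $-A(e^{-gt_1}-e^{-2gt_1})+O(h^5)$, and its main term is nonnegative.

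Finally, consider the region $1\le Y/\sqrt{t_1}\le2$, $3\le X/\sqrt{t_1}\le4$. It lies inside the square and has area of order $h^4$ in $(p_x,p_y)$. There $g$ and $\kappa-1$ are of order $1/t_1$, and $-A\ge c/t_1$. Hence $\Phi\ge ch^4/t_1$. This exceeds the error in (16) and proves (3). ∎

We now compare these results with the simulations. Theorem 1 gives the downward crossing of the EQM that TH saw after rapid cooling. It also gives the later upturn, which was only faintly visible in their data. The Corollary gives their main observation, for the same stepwise protocol. All of this takes place in a paramagnet. A decreasing HFCM below the EQM is therefore not in itself evidence of growing SG order, although the JT mechanism may well operate near the transition.

The theorems are asymptotic in $h$, and the decreases they establish are very small. They do not cover the simulated point $h=0.1$, $T=0.9$, and they do not address the FCM peak. The field range in Theorem 2 shrinks as $L$ grows, so a fixed weak field in infinite volume remains an open problem.

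In conclusion, we have proved that the HFCM of the Gaussian EA model can relax away from the EQM in every dimension $d\ge3$. In strong fields this holds at any halting temperature and for all sizes, with the magnitude (1) and, in three dimensions, the crossing time (2). For each finite size it also holds in arbitrarily weak fields.
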